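\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\TB}{\textsc{Tight b-Chromatic Number}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\title{Tight b-Colourings in $H$-Free Graphs:\\ A Dichotomy with One Missing Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{tight} if, for some $m$, it has exactly $m$ vertices of degree $m-1$ and all other degrees are smaller. The \TB\ problem asks whether such a graph has an $m$-colouring in which every colour class contains a vertex with neighbours in all other classes. Ahn et al.\ (WG 2026) partially classified its complexity in $H$-free graphs, leaving seven infinite families of graphs~$H$ open. We settle all of these cases except $H=P_4+2P_1$. For every other $H$, the problem is polynomial-time solvable if $H$ is an induced subgraph of $P_4+P_2$ or $P_3+P_2+P_1$, and \NP-complete otherwise. In particular, it is polynomial-time solvable for graphs of independence number at most~$3$ and \NP-complete for graphs of independence number at most~$4$. This answers a question of Ahn et al.
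\end{abstract}

\section{Introduction}\label{s-intro}

In a proper colouring of a graph, a vertex is \emph{b-chromatic} if its neighbours carry all colours other than its own. A \emph{b-colouring} has such a vertex in each colour class. Irving and Manlove~\cite{IM99} introduced the \emph{b-chromatic number} of a graph~$G$, the largest number of colours in a b-colouring of~$G$. They observed that it is at most the \emph{$m$-degree} $m(G)$, the largest $k$ for which $G$ has $k$ vertices of degree at least $k-1$.

Vertices of degree at least $m(G)-1$ are \emph{dense}. The graph $G$ is \emph{tight} if there are exactly $m(G)$ dense vertices and they all have degree $m(G)-1$. The problem \TB, due to Havet, Sales and Sampaio~\cite{HSS12}, asks whether a given tight graph has a \emph{tight b-colouring}, that is, a b-colouring with $m(G)$ colours.

\medskip\noindent{\bf Our focus.}
We write $H\ssi G$ if $H$ is an induced subgraph of $G$, and call $G$ \emph{$H$-free} otherwise. The path on $r$ vertices is $P_r$, disjoint union is written as $+$, and $sH$ consists of $s$ disjoint copies of~$H$. A \emph{linear forest} is a disjoint union of paths. Complete complexity classifications in $H$-free graphs are known for {\sc Chromatic Number}~\cite{KKTW01}, for {\sc b-Chromatic Number} and for two fall colouring problems~\cite{Ahn26}. We study the corresponding question for tight graphs:

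\medskip\noindent
{\it For which graphs $H$ can \TB\ be solved in polynomial time in $H$-free graphs?}

\subsection{Known Complexity Results}

\TB\ is \NP-complete for bipartite graphs~\cite{KTV02} and chordal graphs~\cite{HSS12}. It is also \NP-complete for line graphs, by a construction of Campos et al.~\cite{CLMSSS15} (see~\cite{Ahn26}). Polynomial-time algorithms are known for co-bipartite graphs and block graphs~\cite{HSS12}, for $P_4$-sparse graphs~\cite{BDMMV09,HSS12}, and for every class of bounded clique-width~\cite{JLL24}. Ahn, Eagling-Vose, Lucke, Manlove, Mendoza Granada and Paulusma added two algorithms and two reductions. They obtained the following classification, which to our knowledge is the strongest so far.

\begin{theorem}[\cite{Ahn26}]\label{t-known}
\TB\ in $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_4$, $P_3+P_1$ or $2P_2+P_1$. It is \NP-complete if $H$ is not a linear forest or contains an induced $P_5$, $2P_3$ or $3P_2$.
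\end{theorem}

\noindent
Seven infinite families of linear forests are not covered by Theorem~\ref{t-known}. Ahn et al.\ posed them as their main open problem. They asked in particular whether the problem is \NP-complete for $sP_1$-free graphs for some~$s$.

\subsection{Our Results}

Our main theorem reduces the seven families to a single graph.

\begin{restatable}{theorem}{tmain}\label{t-main}
Let $H\neq P_4+2P_1$ be a graph. Then \TB\ in $H$-free graphs is polynomial-time solvable if $H\ssi P_4+P_2$ or $H\ssi P_3+P_2+P_1$, and \NP-complete otherwise.
\end{restatable}

\noindent
We do not determine the complexity for $H=P_4+2P_1$; see Section~\ref{s-con}. The question on bounded independence number receives a complete answer.

\begin{corollary}
\TB\ in $sP_1$-free graphs is polynomial-time solvable if $s\leq 4$, and \NP-complete if $s\geq 5$.
\end{corollary}

\noindent
We derive Theorem~\ref{t-main} in Section~\ref{s-main} from the hardness part of Theorem~\ref{t-known} and the next three theorems, which are proved in Sections~\ref{s-hard}--\ref{s-p4}. The two algorithms cover all polynomial cases of Theorem~\ref{t-known}.

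\begin{restatable}{theorem}{thard}\label{t-hard}
\TB\ is \NP-complete for graphs that are both $5P_1$-free and $(2P_2+2P_1)$-free.
\end{restatable}

\begin{restatable}{theorem}{tpthree}\label{t-p3}
\TB\ is polynomial-time solvable for $(P_3+P_2+P_1)$-free graphs.
\end{restatable}

\begin{restatable}{theorem}{tpfour}\label{t-p4}
\TB\ is polynomial-time solvable for $(P_4+P_2)$-free graphs.
\end{restatable}

\medskip\noindent{\bf Methodology.}
As in~\cite{Ahn26,HSS12}, we use the fact that every colour class dominates each dense vertex exactly once. From Ahn et al.\ we also take the ideas of colouring forced vertices first, finishing with a matching, and using co-components and Olariu's theorem. In their matching step, each remaining colour class receives just one more neighbour of the dense set. In our graph classes it may need arbitrarily many.

For Theorem~\ref{t-p3}, we build some colour classes without prescribing their dense vertices. A linear independence lemma, in the spirit of Royle's theorem on the rank of a cograph~\cite{Ro03}, then shows that the dense vertices can be filled in. For Theorem~\ref{t-p4}, we enforce local consistency, a standard tool in constraint satisfaction~\cite{Fr78}. After a counting argument and a bounded number of guesses, the candidates for each colour have nested or disjoint neighbourhoods in the dense set. What remains resembles precolouring extension in cographs~\cite{HT96}, and we solve it greedily.

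\section{Preliminaries}\label{s-pre}

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We apply these terms also to vertices, edges and paths. The characteristic vector of a set $X$ is $\one_X$. A \emph{co-component} of a graph is the subgraph induced by a component of its complement. The \emph{paw} is the complement of $P_3+P_1$.

\begin{lemma}[\cite{Ol88}]\label{l-olariu}
Every component of a paw-free graph is triangle-free or complete multipartite. Equivalently, every co-component of a $(P_3+P_1)$-free graph is $3P_1$-free or a disjoint union of cliques.
\end{lemma}

\noindent
We also need an elementary variant of this result.

\begin{lemma}\label{l-colours}
Let $\Phi$ be a connected graph, properly coloured with at least three colours. Suppose that every path on three vertices of three different colours spans a triangle. Then any two vertices of different colours are adjacent.
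\end{lemma}

\begin{proof}
Some vertex has neighbours of two colours, so $\Phi$ has a triangle. Extend it to a maximal set $X$ in which any two vertices of different colours are adjacent. Suppose that $v\notin X$ has a neighbour $y\in X$. Then $v$ is adjacent to every $z\in X$ whose colour differs from those of $v$ and $y$, and there is such a~$z$. Paths through $z$ show that $v$ is adjacent to every vertex of $X$ with the colour of $y$. This contradicts maximality, so $X=V(\Phi)$.
\end{proof}

\noindent
It is convenient to rephrase our problem as a partition problem.

\begin{definition}
An \emph{instance} is a graph $G$ with a non-empty set $T\subseteq V(G)$, such that every vertex of $T$ has degree $|T|-1$ and every vertex of $S=V(G)\setminus T$ has a neighbour in~$T$. The vertices of $T$ are the \emph{leaders}. The \emph{trace} of $x\in V(G)$ is $A(x)=N[x]\cap T$, and $x$ \emph{covers} the vertices of $A(x)$. Two vertices are \emph{compatible} if they are non-adjacent and have disjoint traces.

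A \emph{partial block} is a set of pairwise compatible vertices that contains exactly one leader. The traces of its members are its \emph{parts}. It is a \emph{block} if its parts cover $T$. A \emph{solution} is a partition of $V(G)$ into blocks.
\end{definition}

\noindent
For $u\in T$ we put $N_T(u)=A(u)\setminus\{u\}$ and $B(u)=T\setminus A(u)$. So $s\in S$ is compatible with $u$ if and only if $A(s)\subseteq B(u)$. Each $t\in T$ has exactly $|B(t)|$ neighbours in $S$, which gives
\begin{equation}\label{e-count}
\sum_{s\in S}\one_{A(s)}=\sum_{u\in T}\one_{B(u)}.
\end{equation}
The following is essentially the description of tight b-colourings used in~\cite{Ahn26,HSS12}.

\begin{lemma}\label{l-blocks}
Let $G$ be a tight graph and $T$ its set of dense vertices. Then $G$ has a tight b-colouring if and only if the instance $(G[N[T]],T)$ has a solution.
\end{lemma}

\begin{proof}
Let $m=|T|$. In a tight b-colouring only dense vertices can be b-chromatic. Hence each class contains exactly one dense vertex, which is b-chromatic and so has exactly one neighbour in every other class. The classes therefore restrict to blocks. Conversely, give the $m$ blocks of a solution different colours. Then all dense vertices are b-chromatic. The uncoloured vertices have degree at most $m-2$ and can be coloured greedily.
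\end{proof}

\noindent
Throughout, $F$ denotes the complement of $G[T]$. In our algorithms \emph{we assume that $F$ is connected and $|T|\geq 2$}. To justify this, let $T_1,\ldots,T_p$ be the components of $F$. If $u\in T_i$, then $B(u)\subseteq T_i$. So there is no solution unless the trace of each $s\in S$ lies within one~$T_i$. In that case each $T_i$, together with its neighbours in $S$, forms an instance, and these instances can be solved independently. An instance with one leader is trivial. Under our assumption, $B(u)\neq\emptyset$ for all $u\in T$.

\begin{lemma}\label{l-three}
Let $J$ be a partial block with leader $u$. Suppose that $G$ is $(P_4+P_2)$-free, or that $G$ is $(P_3+P_2+P_1)$-free and $|J|\geq 4$. Then no three vertices of $T\setminus\{u\}$ from three different parts of $J$ induce $P_2+P_1$.
\end{lemma}

\begin{proof}
Suppose that $ab$ is an edge anticomplete to $t$, and that $a,b,t\neq u$ are covered by distinct members $x,y,z$ of $J$, respectively. Then $xaby$ and $zt$ form an induced $P_4+P_2$. If $J$ has a fourth member, then it forms an induced $P_3+P_2+P_1$ with $xab$ and $zt$.
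\end{proof}

\section{The Proof of Theorem~\ref{t-hard}}\label{s-hard}

We reduce from the following problem.

\begin{lemma}[\cite{Co84}]\label{l-colbourn}
It is \NP-complete to decide whether the edge set of a tripartite graph, given with its tripartition, can be partitioned into triangles.
\end{lemma}

\thard*

\begin{proof}
Membership in \NP\ is clear. Let $\Gamma$ be a tripartite graph with classes $X,Y,Z$. We may assume that $\Gamma$ has no isolated vertices and that each edge $e$ lies in $n_e\geq 1$ triangles. We may also assume that every vertex has equally many neighbours in the two other classes, as this is necessary for a partition into triangles. Call the edges between $X$ and $Y$ \emph{main} edges and the others \emph{side} edges. With $x\in X$, $y\in Y$ and $z\in Z$, associate with the edges of $\Gamma$ the pairwise distinct sets
\[
R_{xy}=\{x,y\}\cup Z,\qquad R_{xz}=\{x,z\},\qquad R_{yz}=\{y\}\cup (Z\setminus\{z\}).
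\]
For every triangle $xyz$, the sets $R_{xz}$ and $R_{yz}$ partition $R_{xy}$. We construct a graph $G$ on $T\cup S$, where $T=W\cup U\cup P$.
\begin{itemize}
\item The sets $W=X\cup Y\cup Z$ and $U\cup P$ are cliques, and $P$ is complete to $W$.
\item The set $U$ has one vertex $u_e$ for each main edge $e$, and $n_e-1$ vertices, called \emph{absorbers}, for each side edge $e$. Each of these is adjacent exactly to $W\setminus R_e$ in $W$.
\item For each triangle $\Delta=xyz$, the set $S$ has vertices $s_\Delta$ and $s'_\Delta$ with traces $R_{xz}$ and $R_{yz}$. For each $w\in W$, it has a vertex $f_w$ with trace $B(w)$, a non-empty subset of $U$.
\item Any two vertices of $S$ are adjacent, except for the pairs $s_\Delta,s'_\Delta$.
\item Finally, $|P|=|S|+1$.
\end{itemize}

\noindent
\emph{The graph $G$ is tight with dense set $T$.} Vertices of $S$ have no neighbour in $P$, so their degree is at most $|T|-2$. We check that each $t\in T$ has $|B(t)|$ neighbours in $S$, and hence degree $|T|-1$. This is immediate for $t\in U\cup P$. For $t\in W$, it says that $t$ lies in $R_e$ for equally many main edges and side edges $e$. For $t\in X\cup Y$ this is our degree assumption. For $t\in Z$, the two numbers are $|E(X,Y)|$ and $|N_\Gamma(t)\cap X|+|E(Y,Z)|-|N_\Gamma(t)\cap Y|$, which are equal by the same assumption.

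\medskip\noindent
\emph{The reduction is correct.} We use Lemma~\ref{l-blocks}. Given a partition into triangles, form the block $\{u_{xy},s_\Delta,s'_\Delta\}$ for each of its triangles $\Delta=xyz$. For each side edge $e$ this leaves $n_e-1$ vertices with trace $R_e$, which we pair with the absorbers of~$e$. The blocks $\{w,f_w\}$ for $w\in W$ and $\{p\}$ for $p\in P$ complete a solution.

Conversely, take a solution. A block contains either at most one vertex of $S$, or exactly a pair $s_\Delta,s'_\Delta$. Such a pair covers vertices of both $X$ and $Y$, while no single vertex of $S$ does. Hence the block of $u_{xy}$ contains the pair of a triangle through $xy$; select this triangle. Likewise, the block of an absorber of $e$ contains a single vertex of $S$, with trace $R_e$. Blocks with leaders in $W\cup P$ contain no $s_\Delta$ or $s'_\Delta$. So exactly one of the $n_e$ vertices with trace $R_e$ belongs to a selected triangle. Thus the selected triangles partition the edges of~$\Gamma$.

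\medskip\noindent
\emph{The graph $G$ is $5P_1$-free and $(2P_2+2P_1)$-free.} An independent set has at most two vertices in $T$ and at most two in $S$, so $G$ is $5P_1$-free. Suppose that $G$ has an induced $2P_2+2P_1$. Every choice of one vertex from each of its four components has exactly two vertices in $S$. Hence two components lie in $S$ and two lie in $T$. A vertex of $S$ has at most one non-neighbour in $S$, so the components in $S$ are single vertices $s_\Delta,s'_\Delta$. These cover $Z$, so the $2P_2$ consists of an edge in $U\cup P$ and an edge in $X\cup Y$. But two vertices of $U\cup P$ never have two common non-neighbours in $X\cup Y$, a contradiction.
\end{proof}

\section{The Proof of Theorem~\ref{t-p3}}\label{s-p3}

In this section $(G,T)$ is an instance in which $G$ is $(P_3+P_2+P_1)$-free. We start with three lemmas.

\begin{lemma}\label{l-clique}
Let $K$ be a block with leader $u$ and $|K|\geq 3$, and let $t\in T\setminus\{u\}$. In each part of $K$ that does not contain $t$, the non-neighbours of $t$ form a clique.
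\end{lemma}

\begin{proof}
Let $x\in K$ cover $t$. Suppose that $y\in K\setminus\{x\}$ covers two non-adjacent non-neighbours $a,a'$ of $t$. Then $aya'$, the edge $xt$ and a third member of $K$ induce $P_3+P_2+P_1$.
\end{proof}

\begin{lemma}\label{l-rank}
Let $X$ be a set of leaders with distinct traces, such that for every $u\in X$:
\begin{itemize}
\item[(i)] $G[A(u)]$ is $(P_2+P_1)$-free, and
\item[(ii)] $u$ is not the middle vertex of the $P_3$ in any induced $P_3+P_1$ of $G[T]$.
\end{itemize}
Then the vectors $\one_{B(u)}$, $u\in X$, are linearly independent over $\mathbb R$.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $X$ we have $\sum_{u\in X}\lambda_u\one_{B(u)}=0$ with all $\lambda_u\neq 0$ and $X\neq\emptyset$. That is,
\begin{equation}\label{e-null}
\sum_{u\in X\cap B(t)}\lambda_u=0\qquad\text{for all }t\in T.
\end{equation}
In particular, $|X\cap B(t)|\neq 1$ for all $t$, and $|X|\geq 2$. Let $Q=G[X]$.

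No two vertices $u,u'$ have the same closed neighbourhood in $Q$. Otherwise, as their traces differ, we may assume that some $w\in T\setminus X$ is adjacent to $u$ but not to $u'$. Then $w$ has a second non-neighbour $v\in X$. If $v$ is adjacent to $u$ and $u'$, then $\{u',v,w\}$ contradicts~(i). If it is adjacent to neither, then $wuu'$ and $v$ contradict~(ii).

By (i) and (ii), both $Q$ and $\overline Q$ are paw-free and $(P_3+P_1)$-free. If one of them is disconnected, then it is a disjoint union of cliques. By the previous paragraph, some component of $\overline Q$ is then a clique $I$ with $|I|\geq 2$. Now (\ref{e-null}) gives $\lambda_t=\sum_{u\in I}\lambda_u$ for all $t\in I$, which forces $\lambda_t=0$.

So both graphs are connected, and neither is complete multipartite. By Lemma~\ref{l-olariu} both are triangle-free. Hence $|X|\leq 5$, and $Q$ is $P_4$ or the cycle $C_5$. An inner vertex of $P_4$ has exactly one non-neighbour, which is impossible. In $C_5$, (\ref{e-null}) gives $\lambda_u=-\lambda_v$ for every edge $uv$, which again forces $\lambda=0$.
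\end{proof}

\begin{lemma}\label{l-cliques}
If $G[T]$ is a disjoint union of $r\geq 4$ cliques, then we can decide in polynomial time whether there is a solution.
\end{lemma}

\begin{proof}
Here a component means a component of $G[T]$. Let $K$ be a block with leader $u$ and $|K|\geq 3$. Suppose that the trace of some $x\in K\cap S$ meets two components $C,C'$. By Lemma~\ref{l-clique}, $B(u)\setminus A(x)\subseteq C\cup C'$. So $A(x)$ contains a third component $C''$. Repeating the argument for $C,C''$ and for $C',C''$ gives $A(x)=B(u)$, contradicting $|K|\geq 3$. Thus each part lies in one component, and $|K|\geq 4$. By Lemma~\ref{l-three}, the parts are exactly the components.

We may therefore assume that the trace of each vertex of $S$ is a component, or is $T$ minus a component. Let $S'$ consist of the vertices of the first kind. A solution partitions $S'$ into groups of $r-1$ pairwise compatible vertices. Conversely, take such a partition and regard each vertex of $S\setminus S'$ as a further group. Every group covers all components but one. The vectors $\one_{T\setminus C}$ are linearly independent, so by (\ref{e-count}) exactly $|C|$ groups miss the component $C$. Adding the leaders gives a solution.

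Let $\Phi$ be the compatibility graph on $S'$, coloured by traces. Let $xyz$ be a path of $\Phi$ with three colours, and let $a\in A(x)$ and $b\in A(y)$. If $x$ and $z$ were adjacent in $G$, then $axz$, $yb$ and a vertex of a fourth component would induce $P_3+P_2+P_1$. Hence Lemma~\ref{l-colours} applies to each connected component of $\Phi$ with at least three colours. Each group has $r-1\geq 3$ colours. So a connected component of $\Phi$ with $n$ vertices splits into groups if and only if $g=n/(r-1)$ is an integer and no colour occurs in it more than $g$ times. For sufficiency, sort its vertices by colour and deal them cyclically into $g$ groups.
\end{proof}

\tpthree*

\begin{proof}
By Lemmas~\ref{l-blocks} and~\ref{l-cliques}, it suffices to treat an instance in which $G[T]$ is not a disjoint union of four or more cliques. The algorithm has four steps.

\step{1} \emph{Assign forced vertices.}
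For $s\in S$, let $\Lambda(s)$ be the set of leaders compatible with $s$. If $\Lambda(s)=\emptyset$, we reject. If $\Lambda(s)=\{u\}$, we assign $s$ to $u$.

Now suppose that $|\Lambda(s)|\geq 2$ and $A(s)$ is not a clique. Every vertex of $\Lambda(s)$ is anticomplete to $A(s)$. So by Lemma~\ref{l-clique}, every block containing $s$ has the form $\{u,s\}$ with $B(u)=A(s)$. Leaders with equal traces can be exchanged in a solution. We may therefore assign each such $s$ to a different leader $u$ with $B(u)=A(s)$, and reject if this is impossible.

The remaining vertices of $S$ are \emph{free}. The trace of a free vertex $s$ is a clique, and $|\Lambda(s)|\geq 2$. Let $J(u)$ consist of $u$ and the vertices assigned to it. We reject if $J(u)$ is not a partial block, and call $u$ \emph{finished} if it is a block. From now on, a \emph{block for $u$} consists of $J(u)$ and free vertices. A free vertex is \emph{admissible} for $u$ if it is compatible with all of $J(u)$.

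\begin{claim}\label{c-canon}
If $K$ is a block for $u$ with $|K|\geq 4$, then the trace of every admissible vertex $s$ lies in the trace of a free vertex of $K$.
\end{claim}

\begin{claimproof}
Otherwise $A(s)$ contains adjacent vertices $a,b$ covered by different free vertices of $K$. Take $w\in\Lambda(s)\setminus\{u\}$. It is anticomplete to $ab$. The parts containing $a$ and $b$ are cliques, so $w$ lies in a third part. This contradicts Lemma~\ref{l-three}.
\end{claimproof}

\step{2} \emph{Compute slots and lists.}
An unfinished leader $u$ is \emph{small} if $J(u)=\{u\}$ and there is a block for $u$ with at most three vertices. Otherwise it is \emph{large}.

If $u$ is small, then by Claim~\ref{c-canon} all blocks for $u$ have at most three vertices, so we can enumerate them. If they all have the same parts, then the parts other than $A(u)$ are the \emph{slots} of $u$.

If $u$ is large, its \emph{slots} are the inclusion-maximal traces of admissible vertices. A block for $u$ has at least four vertices or exactly one free vertex. In either case the traces of its free vertices are precisely the slots, by Claim~\ref{c-canon}. We reject if the slots do not partition the set of leaders left uncovered by $J(u)$.

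The \emph{list} of a slot $R$ of $u$ consists of the admissible vertices with trace $R$. As long as a vertex in one list of $u$ is adjacent to all vertices in another list of $u$, we delete it from its list. This never removes a vertex of a block for $u$. If an edge remains between two lists of $u$, then we call $u$ and the two slots \emph{tangled}. A small leader is \emph{complex} if it is tangled or has two blocks with different parts.

\begin{claim}\label{c-complex}
Every complex leader $u$ satisfies conditions (i) and (ii) of Lemma~\ref{l-rank}.
\end{claim}

\begin{claimproof}
There is a block for $u$ with three vertices, so (ii) follows from Lemma~\ref{l-clique}. For (i), it suffices to find three admissible vertices that span both an edge and a non-edge. Indeed, these are anticomplete to $A(u)$. If they induce $P_3$, then (i) holds. If they induce $P_2+P_1$, then $G[A(u)]$ is $P_3$-free, so it is complete and (i) holds again.

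If $u$ is tangled, then some vertex in one list has both a neighbour and a non-neighbour in the other, and we are done. Otherwise there are a block $\{u,x,y\}$ and an admissible $s$ that covers some $a\in A(x)$ and some $b\in A(y)$. A vertex $w\in\Lambda(s)\setminus\{u\}$ lies in neither of the cliques $A(x)$ and $A(y)$, so $w\in N_T(u)$. As $sax$, $uw$ and $y$ do not induce $P_3+P_2+P_1$, the vertex $s$ is adjacent to $x$ or $y$. Thus $s,x,y$ are as required.
\end{claimproof}

\begin{claim}\label{c-large}
If there is a solution, then at most one large leader is tangled, and it has at most nine tangled slots.
\end{claim}

\begin{claimproof}
Let $u$ be large and tangled, and let $K$ be a block for $u$. Since $u$ has at least two slots, $|K|\geq 4$. Let $xx'$ be an edge between the lists of slots $R$ and $R'$, and let $a\in R$.

We first show that \emph{every $w\in B(a)\setminus\{u\}$ lies in a slot of $u$}. If $w$ is covered by an assigned vertex $f$ of $u$, then $axx'$, $fw$ and $u$ induce $P_3+P_2+P_1$. Suppose that $w\in N_T(u)$. The subgraph induced by $a$, the lists of $u$ and $K\cap S$ is anticomplete to $uw$, so it is $(P_3+P_1)$-free. In this subgraph, $a$ has neighbours only in the list of $R$. The co-component of $a$ therefore contains two non-adjacent vertices of $K$ that are non-adjacent to $a$, and the entire list of $R'$. It also contains $x$, which has a non-neighbour in that list. So it contains both a $3P_1$ and the induced path $axx'$, contradicting Lemma~\ref{l-olariu}.

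Let $\Phi$ be the graph on $T\setminus\{u\}$ that joins two vertices if they are non-adjacent in $G$ and lie in different parts of $K$. Colour it by parts. By Lemma~\ref{l-three}, Lemma~\ref{l-colours} applies to each of its components with at least three colours. Each slot is anticomplete to some leader other than $u$, so it lies within one component of $\Phi$, together with that leader. Let $Z$ be the component containing $R$. Whether $Z$ has two colours or more, every other part that meets $Z$ contains a non-neighbour of $a$ different from $u$, and so is a slot. Hence $Z$ is a union of at least two slots. If there are at least three, then they are pairwise anticomplete. Since slots are cliques, $Z$ is a component of $F-u$. Also $Z\subseteq B(u)$. We call the components of $F-u$ that arise in this way \emph{tangled}.

If $Z=T\setminus\{u\}$, then $Z$ has at least three slots and $G[T]$ is a disjoint union of at least four cliques, which we excluded. As $F$ is connected, there is therefore a vertex $q\in B(u)\setminus Z$.

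The set $B(u)\setminus(R\cup R')$ induces a $P_3$-free graph, because it is anticomplete to $xx'$ and $u$. Different components of $F-u$ are complete to each other in $G$, and each tangled one contains two non-adjacent vertices. So at most one tangled component avoids $R\cup R'$, and there are at most three in total. Next, $B(u)\setminus(Z\cup R')$ is non-empty: it contains $q$ if $R'\subseteq Z$, and otherwise it contains another slot of the component of $R'$. If $Z$ had four slots, then a vertex of this set and two non-adjacent vertices of $Z\setminus(R\cup R')$ would induce a $P_3$. As $R$ was an arbitrary tangled slot, $u$ has at most nine tangled slots.

Finally, let $u^*\neq u$ be another tangled large leader. Choose a non-neighbour $w\in Z$ of $a$. Then $aqw$ and $u$ induce $P_3+P_1$. An edge between two lists of $u^*$ is not anticomplete to these four vertices, so some tangled component $Z^*$ of $F-u^*$ contains one of them. In $F$, the vertex $u$ is adjacent to $a$, $q$ and $w$. Hence $u\in Z^*$, and then $a,q\in Z^*\cup\{u^*\}\subseteq B(u^*)\cup\{u^*\}$. So $a$ and $q$ are connected in $F-u$, contradicting $q\notin Z$.
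\end{claimproof}

\step{3} \emph{Untangle the large leader.}
We reject if the conclusion of Claim~\ref{c-large} fails. If a large leader is tangled, we branch over all ways of choosing one vertex from the list of each of its tangled slots, with the chosen vertices pairwise non-adjacent. We replace these lists by the chosen vertices. There are $O(|S|^9)$ branches. In each of them, no non-complex leader has an edge between two of its lists.

\step{4} \emph{Find a matching.}
Build a graph with a node for each free vertex and a node for each slot of each non-complex unfinished leader. Join each slot to its list. Join two free vertices if they form a block with a complex leader. Call a free vertex \emph{optional} if it alone forms a block with a complex leader. We accept if, in some branch, there is a matching that covers all non-optional nodes. This is a weighted matching problem, so it is polynomial-time solvable~\cite{Ed65}.

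\medskip
A solution that respects Step~1 gives such a matching in one of the branches. Conversely, such a matching gives disjoint blocks for all non-complex leaders. It splits the other vertices of $S$ into groups of size one or two, each of which forms a block with some complex leader. Subtract the blocks of the non-complex leaders from (\ref{e-count}). We find that the characteristic vectors of the sets covered by the groups sum to $\sum_{u\text{ complex}}\one_{B(u)}$. By Claim~\ref{c-complex} and Lemma~\ref{l-rank}, for every set $B$ the number of groups covering exactly $B$ equals the number of complex leaders $u$ with $B(u)=B$. So we can give each group its own leader and obtain a solution.
\end{proof}

\section{The Proof of Theorem~\ref{t-p4}}\label{s-p4}

In this section $(G,T)$ is an instance in which $G$ is $(P_4+P_2)$-free. Two vertices of $S$ form a \emph{tame} pair if they are compatible or their traces are nested, that is, one contains the other. A subset of $S$ is \emph{tame} if all its pairs are. We first show how to solve the problem when the candidates for each leader form a tame set.

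\begin{lemma}\label{l-tame}
Let $x,x'\in S$ be distinct. Suppose that $A(x)\setminus A(x')$ is anticomplete to $A(x')$, and that some edge is anticomplete to $\{x,x'\}\cup A(x)\cup A(x')$. Then the pair $x,x'$ is tame.
\end{lemma}

\begin{proof}
Suppose that there are $b\in A(x)\setminus A(x')$ and $c\in A(x')\setminus A(x)$. If $x$ and $x'$ are adjacent, then $bxx'c$ is an induced $P_4$. If they are non-adjacent and both cover some $a$, then $bxax'$ is an induced $P_4$. Both are impossible, so $x$ and $x'$ are compatible.
\end{proof}

\begin{lemma}\label{l-swap}
Let $K,K'$ be disjoint blocks with leaders $u,u'$, and let $s\in K'\cap S$. Let $J\subseteq K\cap S$ be a set of at least two vertices whose traces partition $A(s)$. If $s$ is compatible with every vertex of $K\setminus J$, then $(K'\setminus\{s\})\cup J$ is a block.
\end{lemma}

\begin{proof}
Let $x\in J$. We must show that $x$ has no neighbour in $(K'\cap S)\setminus\{s\}$. Take $a\in A(x)$ and $b\in A(s)\setminus A(x)$. Lemma~\ref{l-three}, applied to $a,b,u'$ and $K$, shows that $a$ and $b$ are non-adjacent.

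If $u$ and $u'$ are adjacent, let $e=uu'$. Otherwise, let $y\in K$ cover $u'$ and let $y'\in K'$ cover $u$. Both are compatible with $s$. They are non-adjacent, as otherwise $u'yy'u$ and $sa$ induce $P_4+P_2$. Next, $x$ and $y'$ are non-adjacent, as otherwise $axy'u$ and $u'y$ induce $P_4+P_2$. In this case let $e=uy'$.

In both cases, $e$ is anticomplete to $a,b,x$ and to every vertex of $K'\cap S$ outside $e$. Since $xasb$ is not an induced $P_4$, the vertices $x$ and $s$ are adjacent. A neighbour $f\neq s$ of $x$ in $K'\cap S$ would now give the induced path $fxsb$ anticomplete to $e$.
\end{proof}

\begin{lemma}\label{l-greedy}
Suppose that some vertices of $S$ are assigned to leaders, and that each leader $u$ has a tame list $L(u)\subseteq S$ of vertices compatible with $u$. Suppose also that in every solution extending the assignment, the block of each leader $u$ is contained in $L(u)\cup\{u\}$. Then we can decide in polynomial time whether such a solution exists.
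\end{lemma}

\begin{proof}
Let $\tau$ be a largest trace of an unassigned vertex of $S$, and let $X$ be the set of unassigned vertices with trace $\tau$. Let $U$ be the set of leaders whose assigned vertices cover nothing in $\tau$. By bipartite matching, find an injection $M\colon X\to U$ with $s\in L(M(s))$ for all $s\in X$. Every solution extending the assignment gives such an injection, so we reject if there is none. Otherwise we extend the assignment by $M$ and repeat. When all of $S$ is assigned, we check whether we have a solution.

We show that each round preserves the existence of a solution. Among the solutions extending the old assignment, take one that agrees with $M$ on as many vertices of $X$ as possible. Suppose that the block $K$ of some leader $u=M(s)$ contains no vertex of $X$. Let $J$ be the set of vertices of $K$ whose traces meet $\tau$. They are unassigned, as $u\in U$. By tameness and the choice of $\tau$, their traces partition $\tau$, and $|J|\geq 2$. Again by tameness, $s$ is compatible with all of $K\setminus J$. By Lemma~\ref{l-swap} we can exchange $s$ and $J$ between their blocks. This increases the agreement with $M$, a contradiction.

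Hence the blocks that meet $X$ are exactly those of the leaders in $M(X)$. We redistribute $X$ among them according to $M$. As the lists are tame, the result is a solution.
\end{proof}

\tpfour*

\begin{proof}
By Lemma~\ref{l-blocks}, it suffices to decide whether an instance has a solution. We compute lists, shrink them until they are tame, and apply Lemma~\ref{l-greedy}.

\step{1} \emph{Enforce local consistency.}
Let $\mathcal P$ initially consist of all partial blocks with at most four vertices. For the current $\mathcal P$, put $L(u)=\{s\in S:\{u,s\}\in\mathcal P\}$. We repeatedly delete a member $J$, with leader $u$, if one of the following holds:
\begin{itemize}
\item some subset of $J$ containing $u$ is not in $\mathcal P$;
\item $|J|\leq 3$, and some $t\in T$ is covered neither by $J$ nor by any $x$ with $J\cup\{x\}\in\mathcal P$;
\item some $s$ lies in $L(u)$ and in no other list, and $J\cup\{s\}$ is not a partial block.
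\end{itemize}
By induction, no subset of a block of a solution is ever deleted. So every solution respects the lists, and we reject if some $\{u\}$ is deleted or some $s\in S$ lies in no list. All claims below refer to $\mathcal P$ and the lists at the end of this step.

By the second rule, we can \emph{extend} any member of $\mathcal P$ of size at most three to cover a prescribed leader. A vertex of $S$ is \emph{fixed} if it lies in exactly one list, and \emph{free} otherwise. By the third rule, a fixed vertex is compatible with all other vertices in its list.

Let $s\in L(u)$. Extending $\{u,s\}$ to cover $c$ and applying Lemma~\ref{l-three} gives:
\begin{itemize}
\item[(C)] if $w\in N_T(u)$, $a\in A(s)$ and $c\in B(u)\setminus A(s)$, then $\{w,a,c\}$ does not induce $P_2+P_1$.
\end{itemize}
A \emph{witness} for $s\in L(u)$ is a vertex of $N_T(u)$ that is anticomplete to $A(s)$. From (C) we obtain:
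\begin{itemize}
\item[(W)] if $w$ is a witness for $s$, then each $c\in B(u)\setminus A(s)$ is complete or anticomplete to $A(s)\cup\{w\}$.
\end{itemize}
A vertex of $S$ is \emph{clean} if its trace is a union of components of $G[T]$. We call a leader $u$
\begin{itemize}
\item \emph{thick} if every free vertex of $L(u)$ has a witness;
\item \emph{anchored} if some fixed $y\in L(u)$ covers a vertex $v$ that is anticomplete to the trace of every free vertex of $L(u)$;
\item \emph{loose} if $N_T(u)=\emptyset$ and every vertex of $L(u)$ is free and clean.
\end{itemize}

\begin{claim}\label{c-types}
Every leader $u$ is thick, anchored or loose.
\end{claim}

\begin{claimproof}
Let $u$ not be thick. First suppose that all free vertices of $L(u)$ without a witness are clean. Any vertex of $N_T(u)$ would be a witness for them, so $N_T(u)=\emptyset$. Hence all free vertices of $L(u)$ are clean. Then $u$ is anchored if $L(u)$ has a fixed vertex, and loose otherwise.

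Now let $s\in L(u)$ be free, not clean and without a witness. Put $\tau=A(s)$, and take $v\neq u$ with $s\in L(v)$. As $v$ is not a witness, $u$ and $v$ are non-adjacent. Let $N\neq\emptyset$ be the set of vertices of $T\setminus\tau$ with a neighbour in $\tau$, and let $Y=T\setminus(\tau\cup N)$. Then $u,v\in Y$ and $N_T(u)\subseteq N$.

Let $n\in N_T(u)$. Applying (C) to $n$, a neighbour of $n$ in $\tau$, and any $c\in Y\setminus\{u\}$ shows that $n$ is complete to $Y$. Applying (C) to $n$, any vertex of $\tau$, and $v$ then shows that $n$ is complete to $\tau$. As $F$ is connected, the set $N'=N\setminus N_T(u)$ is therefore non-empty. It is anticomplete to $u$. It is also anticomplete to $v$, by (C) for $s\in L(v)$ with $c=u$.

Extend $\{u,s\}$ by a vertex $y$ covering $v$. Let $n\in N'$, and let $a\in\tau$ be a neighbour of $n$. Extending $\{u,s,y\}$ to cover $n$ and applying Lemma~\ref{l-three} to $v,a,n$ shows that $n\in A(y)$. So $N'\cup\{v\}\subseteq A(y)$. In the same way we find $\{v,s,y'\}\in\mathcal P$ with $N'\cup\{u\}\subseteq A(y')$.

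We show that $y$ is fixed. Suppose that $y\in L(\ell)$ with $\ell\neq u$. Then $\ell$ is anticomplete to $A(y)$, so $\ell\notin N$. Take $n$ and $a$ as above. If $\ell\in\tau$, then the edge $s\ell$ is anticomplete to $\{u,v,n,y,y'\}$, while one of $vyy'u$ and $vyny'$ is an induced $P_4$. If $\ell\in Y$, then we extend $\{u,s,y\}$ to cover $\ell$, and $\ell,a,n$ contradict Lemma~\ref{l-three}.

The trace of a free vertex of $L(u)$ thus lies in $B(u)\setminus A(y)\subseteq\tau\cup Y$. We know that $v$ is anticomplete to $\tau$. For $c\in Y\setminus(A(y)\cup\{u\})$, extend $\{u,s,y\}$ to cover $c$. Lemma~\ref{l-three}, applied to $a,v,c$, shows that $v$ and $c$ are non-adjacent. Hence $u$ is anchored.
\end{claimproof}

\begin{claim}\label{c-anchored}
If $u$ is anchored, then $L(u)$ is tame.
\end{claim}

\begin{claimproof}
Let $y,v$ be as in the definition. We only need to consider two free vertices $x,x'\in L(u)$. Let $a\in A(x')$ and $c\in A(x)\setminus A(x')$. Extend $\{u,x'\}$ by a vertex $x''$ covering $c$. As $y$ is fixed and does not cover $c$, the set $\{u,x',x'',y\}$ is a partial block of size four. Lemma~\ref{l-three}, applied to $v,a,c$, shows that $a$ and $c$ are non-adjacent. Now apply Lemma~\ref{l-tame} with the edge $yv$.
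\end{claimproof}

\begin{claim}\label{c-thick}
If $u$ is thick and $x,x'\in L(u)$ have intersecting traces, then these traces are nested.
\end{claim}

\begin{claimproof}
Suppose not. Both vertices are free. Let $w$ be a witness for $x$, and let $a\in A(x)\cap A(x')$. Let $b\in A(x)\setminus A(x')$. By (C) for $x'$, applied to $w,a,b$, the vertices $a$ and $b$ are non-adjacent. By (W) for $x'$, each such $b$ is thus anticomplete to $A(x')$. By (W) for $x$, each vertex of $A(x')\setminus A(x)$ is then non-adjacent to $w$. Lemma~\ref{l-tame}, with the edge $uw$, gives a contradiction.
\end{claimproof}

\noindent
Call a thick leader $u$ \emph{tangled} if $L(u)$ is not tame. By Claim~\ref{c-thick}, $L(u)$ then contains two adjacent vertices $x,x'$ with disjoint traces. Both are free. We choose one such edge $xx'$ for each tangled leader.

\begin{claim}\label{c-cross}
Let $u$ be tangled, with chosen edge $xx'$, and let $w$ be a witness for $x$. Then $A(x')$ is complete to $A(x)\cup\{w\}$. Moreover, $B(a)\cap B(b)=\{u\}$ for all $a\in A(x)$ and $b\in A(x')$.
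\end{claim}

\begin{claimproof}
If some $b\in A(x')$ were anticomplete to $A(x)\cup\{w\}$, then $axx'b$ and $uw$ would induce $P_4+P_2$ for any $a\in A(x)$. So (W) gives the first statement. Let $v\in B(a)\cap B(b)$ with $v\neq u$. Then $v\notin A(x)\cup A(x')$. If $v\in N_T(u)$, then $v,a,b$ contradict (C). Otherwise $v$ is non-adjacent to $w$ by (W), and $w,b,v$ contradict (C) for $x'$.
\end{claimproof}

\begin{claim}\label{c-eight}
There are at most eight tangled leaders.
\end{claim}

\begin{claimproof}
If some leader is tangled, then $uwba$ in Claim~\ref{c-cross} is an induced $P_4$ in $G[T]$. Every chosen edge has an end that covers one of its four vertices. So it suffices to show that no $t\in T$ is covered by the chosen edges of three tangled leaders $u_1,u_2,u_3$.

Suppose otherwise. Let the edges be $x_ix_i'$ with $t\in A(x_i)$. Let $w_i,w_i'$ be witnesses for $x_i,x_i'$, and let $b_i\in A(x_i')$. By Claim~\ref{c-cross}, $t$ is complete to $A(x_i')$, and $b_i$ is adjacent to $u_j$ for $j\neq i$. In particular, no vertex of $L(u_j)$ covers $b_i$.

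Extend $\{u_1,x_1\}$ by a vertex $y$ covering $b_1$. It differs from $x_1'$ and is not compatible with $x_1'$, so it is free and has a witness. By (W), $t$ is complete to $A(y)$. Thus the traces of $x_1'$, $y$ and $x_2'$ consist of neighbours of $t$, so they contain no $u_i$ and no $w_i$. It follows that these three vertices are anticomplete to the induced path $u_3w_3b_3t$. Hence $x_2'$ is non-adjacent to $x_1'$ and to $y$.

Put $v=u_2$ if $u_1$ and $u_2$ are adjacent, and $v=w_2'$ otherwise. In the second case, $u_1\in B(u_2)\setminus A(x_2')$ is adjacent to $b_2$, and hence to $v$ by (W). So in both cases $x_2'b_2u_1v$ is an induced $P_4$. Its last three vertices lie in $A(u_1)$ and are therefore anticomplete to the edge $x_1x_1'$. Consequently, $x_2'$ is adjacent to $x_1$. But then the edge $x_1x_2'$ and the path $yb_1w_1u_1$ induce $P_4+P_2$.
\end{claimproof}

\noindent
It remains to handle loose leaders. Assume that there is one, so $G[T]$ has $r\geq 2$ components. We need one more observation.
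\begin{itemize}
\item[(K)] Let $J$ be a block, or a member of $\mathcal P$ of size at most three. If $J$ contains a clean vertex $x$, then all its parts are unions of components of $G[T]$.
\end{itemize}
Indeed, otherwise some edge $ab$ of $G[T]$ leaves a part of $J$. After extending $J$ if necessary, $a$ and $b$ lie in different parts. Together with a vertex of $A(x)$, they contradict Lemma~\ref{l-three}.

We define a graph $D$. Its nodes are the clean vertices, together with a \emph{dummy} for each component $C$ of $G[T]$ with $|C|\geq 2$. The dummy has trace $C$ and is regarded as non-adjacent to all other nodes when we speak of compatible or tame pairs. Then:
\begin{itemize}
\item[($*$)] two distinct nodes that are compatible with a common node $z$ form a tame pair; in particular, they are compatible if their traces are disjoint.
\end{itemize}
This is trivial if one of the two is a dummy. Otherwise it follows from Lemma~\ref{l-tame}, using an edge inside $A(z)$ if $z$ is a dummy, and an edge from $z$ to $A(z)$ if not. We join two nodes in $D$ if they are compatible and some third node is compatible with both.

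Free vertices give triangles of $D$ as follows.
\begin{itemize}
\item[($\triangle$)] Let $N_T(u)=\emptyset$, and let $x\in L(u)\cap L(v)$ be clean, where $v\neq u$. If $\{u,x,y\}\in\mathcal P$ and $y$ covers $v$, then $D$ has a triangle $xyz$ in which $z$ covers $u$.
\end{itemize}
To see this, extend $\{v,x\}$ by a vertex $z$ covering $u$. By (K), $y$ and $z$ are clean. Their traces are not nested, as $v\in A(y)\setminus A(z)$ and $u\in A(z)\setminus A(y)$. So they are compatible by ($*$).

\begin{claim}\label{c-which}
In polynomial time we can either reject, or find for each loose leader $u$ a component of $D$ that contains $K\setminus\{u\}$ whenever $K$ is the block of $u$ in a solution.
\end{claim}

\begin{claimproof}
Call a leader \emph{finished} if its list contains only fixed vertices. Its block in any solution then consists of itself and its list. Consider a block $K$ of a solution that contains a clean vertex and has an unfinished leader $\ell$. By (K), all of $K\cap S$ is clean and $A(\ell)$ is a component of $G[T]$.

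We show that $K\cap S$ lies in one component of $D$. This is trivial if $|K\cap S|=1$. If $|K\cap S|\geq 3$, or if $A(\ell)$ has a dummy, then $K\cap S$ is a clique of $D$. In the remaining case $K=\{\ell,x,y\}$ and $N_T(\ell)=\emptyset$. If $x$ and $y$ were both fixed, then $L(\ell)$ could contain no further vertex and $\ell$ would be finished. So we may assume that $x\in L(v)$ for some $v\neq\ell$. Then $y$ covers $v$, and ($\triangle$) applies.

Now take a component of $D$, and remove from it the dummies and the lists of finished leaders. In any solution, the remaining set is the union of the sets $K\cap S$ over some number $g$ of blocks $K$. Let $n_C$ be the number of its vertices that cover the component $C$ of $G[T]$. Exactly $g-n_C$ of these blocks have their leader in $C$. Summing over $C$ gives $g=\sum_C n_C/(r-1)$. So we can compute $g-n_C$ without knowing the solution. A loose leader $u$ is unfinished, and its block contains a clean vertex. The required component is therefore the unique one with $g-n_{\{u\}}=1$. If there is not exactly one, we reject.
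\end{claimproof}

\begin{claim}\label{c-loose}
If $u$ is loose, then any two vertices $x,x'\in L(u)$ in the same component of $D$ form a tame pair.
\end{claim}

\begin{claimproof}
We first prove the following: \emph{if nodes $p,q$ have a common neighbour $y$ in $D$ and $A(q)\subseteq A(p)$, then $N_D(p)\subseteq N_D(q)$.} Take a triangle $pyw$ of $D$. By ($*$), $w$ is compatible with $q$. Let $z\in N_D(p)$, and take a triangle $pzz'$. If $A(z)$ meets both $A(y)$ and $A(w)$, then it contains both by ($*$), and $A(z')$ meets neither. So some $z^*\in\{z,z'\}$ and $y^*\in\{y,w\}$ have disjoint traces. We apply ($*$) three times. Through $p$, the node $z^*$ is compatible with $y^*$. Through $y^*$, it is compatible with $q$. Through $z^*$, the other node of $\{z,z'\}$ is compatible with $q$. Hence $qzz'$ is a triangle of $D$, as required.

Let $x=p_0,\ldots,p_l=x'$ be a shortest path in $D$. By ($*$) we may assume that $l\geq 3$. The nodes $p_i$ and $p_{i+2}$ are not compatible, since they would then be adjacent in $D$. So their traces are nested. For $i\leq l-3$ we cannot have $A(p_i)\subseteq A(p_{i+2})$, as $p_{i+3}$ would then be a neighbour of $p_i$. Hence $A(p_{i+2})\subseteq A(p_i)$ and $N_D(p_i)\subseteq N_D(p_{i+2})$. If $l\geq 4$, then taking $i=1$ makes $p_0$ a neighbour of $p_3$. Thus $l=3$ and $N_D(x)\subseteq N_D(p_2)$.

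As $x$ is free, it lies in $L(v)$ for some $v\neq u$. Extending $\{u,x\}$ to cover $v$ and using ($\triangle$), we get a triangle $xyz$ of $D$ in which $z$ covers $u$. The nodes $y$, $z$ and $x'$ are all compatible with $p_2$. Since $u\in A(z)\setminus A(x')$, by ($*$) either $z$ is compatible with $x'$, or $A(x')\subseteq A(z)$. In the latter case, $y$ is compatible with $x'$ by ($*$). So some node is compatible with both $x$ and $x'$, and ($*$) finishes the proof.
\end{claimproof}

\step{2} \emph{Shrink the lists of loose leaders.}
We restrict the list of each loose leader to the component of $D$ found in Claim~\ref{c-which}. All solutions still respect these lists, which are now tame by Claim~\ref{c-loose}.

\step{3} \emph{Shrink the lists of tangled leaders.}
For each tangled leader $u$, fix $a$ and $b$ as in Claim~\ref{c-cross}. No vertex of $L(u)$ covers both of them: such a vertex would be free, and its witness would lie in $B(a)\cap B(b)$. We branch over all compatible pairs $y,y'\in L(u)$ that cover $a$ and $b$, respectively. We assign $y$ and $y'$ to $u$, and keep in $L(u)$ only these two and the vertices compatible with both. The latter are anticomplete to the induced path $yaby'$, so they are pairwise non-adjacent. By Claim~\ref{c-thick}, the new list is tame. By Claim~\ref{c-eight}, there are $O(|S|^{16})$ branches in total. We discard those that assign a vertex to two leaders.

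\step{4} \emph{Finish greedily.}
By Claims~\ref{c-types} and~\ref{c-anchored} and Steps~2 and~3, all lists are now tame. Every solution extends the assignment of some branch, and every solution that extends the assignment of a branch respects its lists. We apply Lemma~\ref{l-greedy} to each branch and accept if one of them has a solution. All four steps take polynomial time.
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

\tmain*

\begin{proof}
Theorems~\ref{t-p3} and~\ref{t-p4} give the polynomial cases. By Theorems~\ref{t-known} and~\ref{t-hard}, the problem is \NP-complete unless $H$ is a linear forest with no induced $P_5$, $2P_3$, $3P_2$, $5P_1$ or $2P_2+2P_1$. Let $H$ be such a forest. It has at most two components with an edge, at most one component with more than two vertices, and no component with more than four. Excluding $5P_1$ and $2P_2+2P_1$ bounds the number of isolated vertices, and $H$ is one of the following:
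\begin{itemize}
\item $sP_1$ with $s\leq 4$, or $P_2+sP_1$ with $s\leq 3$, or $P_3+sP_1$ with $s\leq 2$;
\item $2P_2+sP_1$ or $P_3+P_2+sP_1$ with $s\leq 1$;
\item $P_4$, $P_4+P_1$ or $P_4+P_2$;
\item $P_4+2P_1$.
\end{itemize}
The graphs in the first two items are induced subgraphs of $P_3+P_2+P_1$. Those in the third are induced subgraphs of $P_4+P_2$. The last graph is excluded by assumption.
\end{proof}

\section{Conclusions}\label{s-con}

We determined the complexity of \TB\ in $H$-free graphs for all graphs $H$ but one, and found the exact threshold for graphs of bounded independence number. A full dichotomy requires the following case, which we could not resolve.

\begin{open}
Is \TB\ polynomial-time solvable for $(P_4+2P_1)$-free graphs?
\end{open}

\noindent
This graph lies exactly on the boundary. By Theorem~\ref{t-main}, each of its proper induced subgraphs gives a polynomial case, and each graph properly containing it as an induced subgraph gives an \NP-complete case.

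We expect a positive answer, but the linear independence argument of Section~\ref{s-p3} does not carry over. For example, $G[T]$ may now be a $6$-cycle. The sets $B(u)$ and $B(v)$ then partition $T$ for each of the three antipodal pairs $u,v$, so the vectors $\one_{B(u)}$ are linearly dependent. Equation~(\ref{e-count}) alone then no longer determines how many groups belong to each leader.

\end{document}
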